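\documentclass[prb,onecolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\epsilon}
\begin{document}

\title{Random-field Ising and $O(N)$ models: Stability of the supersymmetric fixed point at four loops and for operators of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the perturbations that threaten dimensional reduction in the random-field Ising and $O(N)$ models in $d=6-\ep$. These are the Feldman operators of degree $k$, which include the avalanche cusp at $k=3$. Their eigenvalues have been known only to order $\ep^2$, and this leaves three questions open. What are the higher orders? We compute the eigenvalues through order $\ep^4$ for all $N$ and $k$. Do operators with $k\sim\ep^{-2}$ become relevant arbitrarily close to six dimensions, as the two-loop formula suggests? An all-order resummation shows that they do not: the eigenvalues stay real and positive up to $k_c\propto\ep^{-3}$, where they turn complex. Where does the supersymmetric fixed point disappear? For the Ising model, the square of the decisive eigenvalue vanishes at $d=5.042$, $5.045$ and $5.029$ at two, three and four loops. This extrapolation gives $d_{DR}=5.02(5)$ and reconciles perturbation theory with the nonperturbative renormalization group.
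\end{abstract}

\maketitle

\section{Introduction}

The random-field $O(N)$ model describes classical $N$-component spins with Hamiltonian
\begin{equation}
\mathcal H=-J\sum_{\langle ij\rangle}\bm S_i\cdot\bm S_j-\sum_i\bm h_i\cdot\bm S_i ,
\end{equation}
where the $\bm h_i$ are independent quenched fields of zero mean. The case $N=1$ is the random-field Ising model (RFIM). To all orders of perturbation theory, the critical exponents in dimension $d$ are those of the pure model in dimension $d-2$ \cite{AIM}. This dimensional reduction (DR) follows from a supersymmetry (SUSY) \cite{PS}. It fails for the RFIM in $d=3$ \cite{rig}.

The central result reviewed by Tarjus and Tissier \cite{TT} is a line $d_{DR}(N)$ that separates a region where DR holds from one where it is broken. It comes from a truncation of the nonperturbative functional renormalization group (FRG). Near $d=6$, its controlled support is a two-loop calculation. Our purpose is to carry that calculation to four loops and to resum it where it becomes nonuniform.

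Section \ref{models} defines the model and Sec.~\ref{recap} recalls earlier work. Section \ref{linear} reduces the problem to a linear equation, and Sec.~\ref{summary} states the results. They are derived in Secs.~\ref{four} and \ref{large}. Section \ref{robust} contains checks and the estimate of $d_{DR}$.

\section{Models}
\label{models}

We work with the critical field theory at zero temperature,
\begin{equation}
-\nabla^2\phi^\mu+\frac g3\,t^{\mu abc}\phi^a\phi^b\phi^c=h^\mu+J^\mu ,
\qquad
t^{abcd}=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc},
\label{eom}
\end{equation}
where $h$ is Gaussian white noise of unit variance. An overline denotes the average over $h$. The free response function is $G(q)=q^{-2}$, and the free correlator is $D=G*G$, that is $D(q)=q^{-4}$.

We use dimensional regularization and minimal subtraction, with
\begin{equation}
\ep=6-d=2\kappa,\qquad n=N+2,\qquad M=N-1,\qquad
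a=\frac{g}{(4\pi)^{d/2}}\frac{\Gamma(1-\kappa)^2\Gamma(1+\kappa)}{\Gamma(2-2\kappa)} .
\end{equation}
By DR, the fixed-point coupling and the anomalous dimension $\eta=\bar\eta$ are those of the pure model in $4-\ep$ dimensions \cite{KSF}:
\begin{align}
a&=\frac{\ep}{2(N+8)}\Big[1+\frac{3(3N+14)}{(N+8)^2}\ep+O(\ep^2)\Big],\label{astar}\\
\eta&=\frac{n\ep^2}{2(N+8)^2}\Big\{1+\frac{272+56N-N^2}{4(N+8)^2}\ep
+\Big[\frac{46144+17920N+1124N^2-230N^3-5N^4}{16(N+8)^4}-\frac{24(5N+22)\zeta_3}{(N+8)^3}\Big]\ep^2\Big\}+O(\ep^5).\label{eta}
\end{align}
The temperature exponent at this fixed point is $\theta=2$.

\section{Brief recap of earlier results}
\label{recap}

The dangerous perturbations are the two-replica operators $\sum_{ab}|\phi_a-\phi_b|^k$, with $k=2p>2$. In the FRG their amplitude scales with length as $L^{-\Lambda_p}$. Feldman \cite{Feldman} obtained
\begin{equation}
\Lambda_p=(p-1)(2-\ep)-\frac{p\,[(N+8)p-6]}{(N+8)^2}\,\ep^2+O(\ep^3).
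\label{two}
\end{equation}
He worked with the operator dimension $\Delta_k=\Lambda_p+k+d-4$, for which irrelevance means $\Delta_k>d$. For $k\geq4$ the condition $\Lambda_p>0$ implies $\Delta_k>d$, and the two agree at $k=4$.

Tarjus and Tissier \cite{TT16} computed the cusp exponent $\lambda=\Lambda_{3/2}$ of the RFIM to the same order. It fixes the fractal dimension of the critical avalanches, $d_f=(d+4-\eta)/2-\lambda$. Kaviraj, Rychkov and Trevisani \cite{KRT} classified the perturbations of the SUSY fixed point and rederived Eq.~(\ref{two}) for $N=1$. From the two-loop zeros for $k=4$ and $6$ they placed the loss of SUSY at $d\approx4.2$--$4.6$. A recent extension to long-range models is also of order $\ep^2$ \cite{DD}.

The most recent nonperturbative FRG study finds $d_{DR}=5.11\pm0.09$ for the RFIM \cite{TTB}. There the SUSY fixed point merges with a second one, and $\Lambda_2$ vanishes as a square root. Simulations in $d=5$ show little or no violation of DR \cite{Fytas}.

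Two difficulties remain. First, the perturbative and nonperturbative values of $d_{DR}$ disagree, and no higher orders are available to compare them. Second, Eq.~(\ref{two}) becomes negative for $p\gtrsim\ep^{-2}$. Feldman concluded that DR plausibly fails for every $d<6$, while noting that a decision requires all orders in $\ep$. The replies invoke a conjectured level repulsion \cite{KRT}, or weak singularities of the fixed point within the FRG \cite{TTB}. To our knowledge the eigenvalues have not been computed in this regime.

\section{Feldman operators as moments of the linear response}
\label{linear}

Add to the energy a weak random potential with covariance $w\,\delta(x-y)|\phi_1-\phi_2|^k$. Take two copies of the system with the same disorder and with sources $J_1$ and $J_2$. To first order in $w$, the second cumulant of their energies changes by $w\int_x\overline{|\phi_1-\phi_2|^k}$. Terms with both ends of the covariance in one copy involve at most two derivatives of $|\phi_1-\phi_2|^k$ at equal arguments. They vanish for $k>2$.

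For $J_1-J_2\to0$, order by order in $g$, the difference $\chi=\phi_1-\phi_2$ obeys
\begin{equation}
(-\nabla^2+W)\chi=J_1-J_2,\qquad W^{\mu\nu}=g\,t^{\mu\nu ab}\phi^a\phi^b .
\label{lin}
\end{equation}
We therefore need the dimension of $O=|\chi|^k$, a multifractal exponent in the sense of Ref.~\onlinecite{DL}. There is no mixing. The equation is linear in $\chi$, and $O$ is the only $O(N)$ singlet of degree $k$ in $\chi$ without further fields or derivatives. The free field has dimension $(d-4)/2$ and the second cumulant has dimension $d-2\theta$, so
\begin{equation}
\Lambda_p=(p-1)(d-4)+\gamma ,
\end{equation}
where $\gamma$ is the anomalous dimension of $O$.

Put $O$ at the origin and expand around a constant unit vector $\bm e$:
\begin{equation}
\chi=\bm e+\xi,\qquad \xi=-GW\bm e+GWGW\bm e-\cdots .
\end{equation}
A graph with $j$ factors of $\xi$ is called a $j$-line graph. It is multiplied by $\partial^jO(\bm e)/j!$, which is a polynomial in $k$. Noninteger $p$ is thus included.

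A graph with $L$ vertices has $L$ loops. After subtracting its subdivergences, write its simple pole as $c\,a^L/(L\ep)$. It then contributes $-c\,a^L$, times its Wick weight and tensor factor, to $\gamma$. We call $c$ its residue. Products of separate graphs have no simple pole, and tadpoles vanish. The self-energies of the external legs add $k\eta/2$.

\section{Summary of results}
\label{summary}

\subsection{The spectrum at four loops}

Define
\begin{align}
A&=(k-1)(N+8)+2M,\qquad B=(k-1)(N+26)+12M,\nonumber\\
C&=(k-1)(k-3)(N+80)+52(k-3)M+2(N^2-1).
\end{align}
For all $N$ and $k=2p>2$,
\begin{equation}
\Lambda_p=(p-1)(2-\ep)+\gamma_2+\gamma_3+\gamma_4+O(\ep^5),
\label{main}
\end{equation}
where $a$ and $\eta$ are given by Eqs.~(\ref{astar}) and (\ref{eta}), and
\begin{align}
\gamma_2&=p\eta\Big(1-\frac An\Big)+p\,a^4\Big\{8nM(k-1)-(N+3k-4)\Big[\frac{82N+188}{3}+16(5N+22)\zeta_3\Big]\Big\},\label{g2}\\
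\gamma_3&=k(k-2)\Big\{\frac43Ba^3-a^4\Big[(N+8)B\Big(\frac83\zeta_3-\frac{14}9\Big)+(k-1)(5N^2+120N+928)+M(28N+428)\Big]\Big\},\label{g3}\\
\gamma_4&=-\frac83\,(5+14\zeta_3-20\zeta_5)\,k(k-2)\,C\,a^4 .\label{g4}
\end{align}
For the RFIM this gives, up to $O(\ep^5)$,
\begin{align}
\Lambda_2&=2-\ep-\frac{8}{27}\ep^2-\frac{110}{729}\ep^3-\Big(\frac{25207}{78732}+\frac{158}{243}\zeta_3-\frac{80}{81}\zeta_5\Big)\ep^4,\label{L2}\\
\lambda&=1-\frac\ep2-\frac5{36}\ep^2-\frac{401}{3888}\ep^3-\Big(\frac{26149}{419904}-\frac4{81}\zeta_3\Big)\ep^4,\\
d_f&=4+\frac7{54}\ep^2+\frac{547}{5832}\ep^3+0.00708\,\ep^4 .
\end{align}

\subsection{Operators of large degree: No instability near six dimensions}

Equation (\ref{two}) is valid only for $k\ep\ll1$. For $\ep^{-1}\ll k\ll\ep^{-3}$ the anomalous dimension grows as $(k\ep)^{3/2}$ rather than $(k\ep)^2$, and it stays negligible compared with $k$.

In the limit $\ep\to0$ at fixed $k\ep^3$, the spectrum is given parametrically by
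\begin{equation}
k=6\Omega\,b\,(4-b^2)^2,\qquad
\frac{\Lambda_p}{k}=\frac{5b}{6}+\frac{2}{3b}-1,\qquad
\Omega=\frac{(N+8)^3}{3\pi^2(N-1+3\sqrt3)^2\,\ep^3},
\label{param}
\end{equation}
on the branch that starts at $b=2$. This branch is real up to
\begin{equation}
k_c=\frac{3072}{25\sqrt5}\,\Omega\qquad(k_c\simeq50.1\,\ep^{-3}\text{ for }N=1),
\end{equation}
and along all of it
\begin{equation}
\Lambda_p\geq\Big(\frac{2\sqrt5}3-1\Big)k\simeq0.49\,k .
\label{bound}
\end{equation}
For $k>k_c$ the dimensions are complex, and $\operatorname{Re}\Delta_k$ keeps increasing. Feldman's condition for an instability, $\Delta_k<d$, is never met.

\subsection{The critical dimension}

Assuming the merger of fixed points found in Ref.~\onlinecite{TTB}, we extrapolate the series for $\Lambda_2^2$ and estimate
\begin{equation}
d_{DR}=5.02(5),\quad5.00(5),\quad4.98(6)\qquad\text{for } N=1,2,3 .
\label{est}
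\end{equation}
Unlike the two preceding results, this one is not a controlled expansion.

\section{Four-loop calculation}
\label{four}

\subsection{Integrals}

Products of propagators are taken in position space, and $*$ denotes convolution. We repeatedly use
\begin{equation}
\int_\ell\frac1{\ell^{2\alpha}(q-\ell)^{2\beta}}=\frac{q^{d-2\alpha-2\beta}}{(4\pi)^{d/2}}\,
\frac{\Gamma(\frac d2-\alpha)\Gamma(\frac d2-\beta)\Gamma(\alpha+\beta-\frac d2)}{\Gamma(\alpha)\Gamma(\beta)\Gamma(d-\alpha-\beta)} .
\label{oneloop}
\end{equation}
Absorb a factor $a/g$ per loop. The Fourier transform of the bubble $GD$ is then $\Pi(q)=q^{-\ep}/\ep$, and that of $D^2$ is $q^{-2-\ep}$. The last integration is $\rho\int_1^\infty q^{d-1}dq$, with $\rho=1-\ep/4+O(\ep^2)$. In $d=6$ these units give $G=16/x^4$, $D=4/x^2$ and $D^2=G$.

\emph{Wheels.} The wheel with $j$ spokes is $\int\prod_{i=1}^jG(y_i)D(y_i-y_{i+1})$, with cyclic indices. In $d=6$ we diagonalize it with the functions $r^{-1-i\nu}Y_\ell$. With $m=\ell+2$, their degeneracy is $d_m=m^2(m^2-1)/12$. The operator $D\,r^{-4}$ has eigenvalue $1/P_m$, where
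\begin{equation}
P_m=L_+L_-=[\nu^2+(m-1)^2][\nu^2+(m+1)^2],\qquad L_\pm=m^2-(i\nu\pm1)^2 .
\end{equation}
The residue is $16^jZ_j$, with $Z_j=\sum_{m\geq2}d_m\int\frac{d\nu}{2\pi}P_m^{-j}$. Factorizing $P_m+s$ gives the generating function
\begin{equation}
F(s)=\sum_{j\geq2}\frac{(-1)^{j+1}}{2j}Z_js^j
=\sum_{m\geq2}d_m\Big[\sqrt{\frac{m^2+1+\sqrt{(m^2-1)^2+s}}2}-m-\frac{s}{8m(m^2-1)}\Big].
\label{F}
\end{equation}
Expanding in $s$ and summing by partial fractions, we find
\begin{align}
Z_2&=\frac1{384}\sum_{m\ge2}\frac{5m^2-1}{m(m^2-1)^2}=\frac1{16^2},\qquad
Z_3=\frac1{2048}\sum_{m\ge2}\frac{21m^4-6m^2+1}{m^3(m^2-1)^4}=\frac1{16^3},\nonumber\\
Z_4&=\frac1{49152}\sum_{m\ge2}\frac{429m^6-143m^4+39m^2-5}{m^5(m^2-1)^6}=\frac{4}{3}\,\frac{5+14\zeta_3-20\zeta_5}{16^4}.
\end{align}
In particular the wheel with two spokes, which is $\int D^3$, has $c=1$.

\emph{Mixed wheel.} This graph has spokes $G,D,G,D$ and rim $G,D,D,G$, both listed from the same rim vertex. The two rim lines $D$ give $P_m^{-2}$ and the two rim lines $G$ give $1/(L_+L_-)$. Hence $c=16^2\,4^2Z_3=1$.

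\emph{Path tetrahedron.} Put $G$ on a spanning tree $\mathcal T$ of a graph and $D$ on the other edges. The Schwinger integrand is $\prod_{e\notin\mathcal T}\alpha_e/U^{d/2}$, where $U=\sum_{\mathcal T}\prod_{e\notin\mathcal T}\alpha_e$. Summing over trees gives the ordinary graph in $d-2$ dimensions, which is the diagrammatic form of DR \cite{AIM}. The ordinary tetrahedron in four dimensions has $c=12\zeta_3$ \cite{KSF}. Its spanning trees are 4 stars, which are wheels with $c=1$, and 12 paths. Each path therefore has $c=\zeta_3-\frac13$.

\emph{Nested graphs.} Here a two-loop subgraph, $D^3$ or $G\,(G*D^2)$, is inserted in $\int_qq^{-4}q^{-2-\ep}$. By Eq.~(\ref{oneloop}), both subgraphs equal $q^{-2\ep}[1+\ep/4+O(\ep^2)]/(2\ep)$. The subtracted graph is
\begin{equation}
\rho\Big[\frac{1+\ep/4}{8\ep^2}-\frac1{4\ep^2}\Big],
\end{equation}
so $c=\frac14$.

\emph{Wheel with a bubble.} Insert $\Pi(q)$ in one line of the three-spoke wheel, and integrate over that $q$ last. The rest of the graph is a two-loop propagator integral $I(\alpha_1,\alpha_2;\alpha_3,\alpha_4;\alpha_5)$. Lines 1 and 2 meet at one external point, lines 3 and 4 at the other, and lines 1, 3, 5 at an internal vertex. The triangle rule \cite{CT} reads
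\begin{equation}
(d-2\alpha_5-\alpha_1-\alpha_2)I=[\alpha_1\bm1^+(\bm5^--\bm3^-)+\alpha_2\bm2^+(\bm5^--\bm4^-)]\,I ,
\end{equation}
where $\bm j^\pm$ shifts $\alpha_j$ by $\pm1$. Two applications reduce the integrals to Eq.~(\ref{oneloop}). At $q=1$, for a spoke and for a rim line respectively,
\begin{align}
I(2,2;1,1;2)&=\frac{(1-2\kappa)[(1+\kappa)(2+\kappa)-\omega(1+2\kappa)(2-\kappa)]}{\kappa^2(3-2\kappa)(1+\kappa)^2}=1+\Big(2\zeta_3-\frac53\Big)\ep+\cdots,\nonumber\\
I(1,2;1,2;1)&=\frac{1-\kappa}{\kappa^2(3-2\kappa)}\Big[\frac{\omega(1-2\kappa)}{(1+\kappa)(1-3\kappa)}-1\Big]=1+\Big(\frac56-\zeta_3\Big)\ep+\cdots,
\label{kites}
\end{align}
where
\begin{equation}
\omega=\frac{\Gamma(1-2\kappa)^2\Gamma(1+2\kappa)}{\Gamma(1-\kappa)\Gamma(1+\kappa)^2\Gamma(1-3\kappa)}=1-6\zeta_3\kappa^3+\cdots .
\end{equation}
The subtracted graph is $\rho I\,[1/(4\ep^2)-1/(3\ep^2)]$. The residues are
\begin{equation}
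c_{\rm spoke}=\frac{23}{36}-\frac23\zeta_3,\qquad c_{\rm rim}=\frac13\zeta_3-\frac7{36}.
\end{equation}

\subsection{Two-line graphs}

Most two-line graphs can be read off from $\eta$. As in studies of disorder chaos \cite{PLD}, let two copies have random fields with cross-covariance $x^{\mu\nu}$. Each line $D$ that joins the copies then carries a factor $x$. Differentiating with respect to $x$ marks one such line. Since $D=G*G$, the marked line is an insertion of $\chi\chi$. The two-line graphs are thus the marked graphs of the vertex $\overline{h_1h_2}$, with the same subdivergences.

Let $\sigma(x)$ be the sum over the unmarked graphs of $-c\,a^L$ times weight and tensor. SUSY makes the renormalization of the disorder equal to that of the kinetic term, so $\sigma(1)=-\eta$. The two-line contribution to $\gamma$ is $\frac12\,\sigma'(1)[\bm e\bm e]\cdot\partial^2O$.

The derivative $\sigma'(1)$ is a linear map on symmetric matrices. We express it through the map $\tau[X]=2X+\tr X$, which obeys $(\tau-2)(\tau-n)=0$. Contraction with $\frac12\partial^2O$ amounts to the replacements
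\begin{equation}
1\to p(k-1),\qquad \tau\to p(N+3k-4).
\label{pairs}
\end{equation}
All tensor contractions below follow from
\begin{equation}
t^{\mu\nu ab}t^{\alpha\beta ab}=2t^{\mu\nu\alpha\beta}+n\,\delta^{\mu\nu}\delta^{\alpha\beta}.
\label{tt}
\end{equation}

Suppose that one copy contains a single vertex. Then three lines join the copies, and the symmetry of $t$ makes the tensor proportional to $t^{\mu abc}x^{aa'}x^{bb'}x^{cc'}t^{\nu a'b'c'}$. At $x=1$ this has value $3n$ and derivative $3(n+2\tau)$. Through four loops, the only other graphs have two vertices in each copy. Therefore
\begin{equation}
\sigma'(1)=-\frac{n+2\tau}{n}\,\eta+a^4\sum\text{weight}\times c\times\Big[\frac{n+2\tau}{n}\,\text{value}-\text{derivative}\Big],
\label{sigma}
\end{equation}
where the sum runs over the four entries of Table \ref{t2}. They arise as follows.

\begin{table}[h]
\caption{Two-line graphs whose contribution is not fixed by $\eta$.}
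\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
graph & weight & value & derivative & $c$\\ \hline
five lines, $j=2$ & $4/3$ & $9n^2$ & $3(n+2\tau)(3n+2\tau)$ & $1/4$\\
five lines, $j=1$ & $8$ & $n(5n+12)$ & $(5n+12)(n+4\tau)$ & $\zeta_3-1/3$\\
five lines, $j=0$ & $4$ & $n(5n+12)$ & $5[n^2+4n+4(n+2)\tau]$ & $1$\\
two bubbles & $8n^2/3$ & $2(n-3)$ & $2n-18+4\tau$ & $1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Five joining lines.} One copy contributes
\begin{equation}
\frac{g^2}{3}\,t^{\mu\alpha ab}\phi^a\phi^b(y)\,G(y-y')\,t^{\alpha cde}\phi^c\phi^d\phi^e(y'),
\end{equation}
and the other the same expression at points $z,z'$. Let $j$ be the number of lines from $y$ to $z$. Of the 120 contractions, 12, 72 and 36 have $j=2$, 1 and 0. The graph $j=2$ is nested. Using $D^2=G$, the graph $j=1$ is the path tetrahedron, and the graph $j=0$ is $\int(G*D^2)^2D=\int D^3$.

The derivatives are obtained by marking each line in turn.
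\begin{itemize}
\item For $j=2$, each line $yz$ gives $3n(n+2\tau)$ and each line $y'z'$ gives $(n+2\tau)^2$.
\item For $j=0$, each of the five lines gives $u=n^2+4n+4(n+2)\tau$.
\item For $j=1$, the lines $yz'$ and $y'z$ give $u$, the line $yz$ gives $3n^2+4n+2(n+4)\tau$, and each line $y'z'$ gives $(5n+12)\tau$.
\end{itemize}

\emph{Three joining lines and one bubble in each copy.} The one-loop vertex is $2g\,[\,t-2g\sum_i(2t+n\delta_i)\Pi(q_i)]$. Here the $q_i$ are the momenta of the joining lines, and $\delta_1=\delta^{\mu a}\delta^{bc}$, $\delta_2$, $\delta_3$ are the three terms of $t$. Write $\delta_i=t/3+v_i$, so that $\sum_iv_i=0$. Only the terms quadratic in the $v_i$ give a new tensor. They combine into
\begin{equation}
\frac83n^2\sum_iv_i(xxx)v_i=\frac83n^2\Big[3x\tr(xx^T)-\frac13\,t(xxx)t\Big],
\end{equation}
multiplied by $\frac12[\Pi(q_1)-\Pi(q_2)]^2$. This integral has no subdivergence. Its residue is $\frac12\langle\ln^2(q_1/q_2)\rangle$, averaged over the two-loop graph $\int D^3$. Equation (\ref{oneloop}) gives $\langle(q_1/q_2)^{2\alpha}\rangle=1/(1-\alpha^2)$, so $c=\frac14$.

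The sum in Eq.~(\ref{sigma}) equals
\begin{equation}
8n(n-3)-\tau\Big[\frac{82}3n+8+16(5n+12)\zeta_3\Big].
\end{equation}
Applying Eq.~(\ref{pairs}) and adding $k\eta/2$ gives $\gamma_2$.

\subsection{Three- and four-line graphs}

Denote the direction of $\bm e$ by $\parallel$ and a transverse direction by $i$. Define the matrices $T_\mu^{ab}=t^{\mu\parallel ab}$ and $S_\mu=2T_\mu+n\delta_{\mu\parallel}$. Explicitly, $T_\parallel=1+2\bm e\bm e$ and $T_i=\bm e\bm e_i+\bm e_i\bm e$. In terms of the free field $\phi$, the first two orders of $\xi$ are
\begin{align}
\xi_{(1)}^\mu&=-g\int_yG(y)\,T_\mu^{ab}\phi^a\phi^b(y),\\
\xi_{(2)}^\mu&=g^2\int_{y,y'}G(y)G(y-y')\Big[t^{\mu\alpha ab}\phi^a\phi^b(y)\,T_\alpha^{cd}\phi^c\phi^d(y')+\frac23T_\mu^{\alpha a}\phi^a(y)\,t^{\alpha bcd}\phi^b\phi^c\phi^d(y')\Big].
\label{xi2}
\end{align}
The second term in the bracket is the correction of $\phi$ inside $W$.

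The three-line graphs come from $\frac16\overline{\xi_{(1)}\xi_{(1)}\xi_{(1)}}$ and $\frac12\overline{\xi_{(2)}\xi_{(1)}\xi_{(1)}}$. The former is a wheel. In the latter there are two cases.
\begin{enumerate}
\item One field at $y$ is contracted with one at $y'$. This can be done in 4 ways in the first term of Eq.~(\ref{xi2}) and in 3 ways in the second. The ring then closes in 8 ways. The result is a wheel with a bubble on the rim or on a spoke, respectively.
\item All four fields are contracted with the two $\xi_{(1)}$, in 24 ways. In the first term, 8 of these attach $y$ to one line and $y'$ to the other, which gives a nested graph. The other 16 give the mixed wheel centered at $y$. In the second term all 24 give the path tetrahedron, because $G*D^2=D$.
\end{enumerate}
A tensor $Q^{\mu\nu\lambda}$ contributes
\begin{equation}
Q\cdot\partial^3O=k(k-2)\big[(k-1)Q^{\parallel\parallel\parallel}+M(Q^{\parallel ii}+Q^{i\parallel i}+Q^{ii\parallel})\big],
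\end{equation}
with no sum over $i$. The results are in Table \ref{t3}, where
\begin{align}
S&=2B+nA,\qquad X=(k-1)(N+8)^2+M[4+2(N+4)+2(N+8)],\nonumber\\
Y&=(k-1)(7N+74)+M[8+2(N+14)].
\end{align}

\begin{table}[h]
\caption{Three-line graphs. The first has three loops and the others have four.}
\label{t3}
\begin{ruledtabular}
\begin{tabular}{lcccc}
graph & weight & $Q^{\mu\nu\lambda}$ & $Q\cdot\partial^3O/[k(k-2)]$ & $c$\\ \hline
wheel & $-4/3$ & $\tr T_\mu T_\nu T_\lambda$ & $B$ & $1$\\
rim bubble & $16$ & $\frac12\tr[(N+8)T_\mu-S_\mu]T_\nu T_\lambda$ & $\frac12[(N+8)B-S]$ & $c_{\rm rim}$\\
spoke bubble & $8$ & $\tr S_\mu T_\nu T_\lambda$ & $S$ & $c_{\rm spoke}$\\
nested & $4$ & $t^{\mu\alpha ab}T_\nu^{ab}T_\alpha^{cd}T_\lambda^{cd}$ & $X$ & $1/4$\\
mixed wheel & $8$ & $t^{\mu\alpha ab}T_\alpha^{cd}T_\nu^{ac}T_\lambda^{bd}$ & $Y$ & $1$\\
path & $8$ & $\tr T_\mu T_\nu S_\lambda$ & $S$ & $\zeta_3-1/3$
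\end{tabular}
\end{ruledtabular}
\end{table}

The four-loop entries add up to $8(N+8)Bc_{\rm rim}+4S+X+8Y$. This gives $\gamma_3$.

The only connected four-line graph at this order is the wheel, with weight $48/4!=2$. We have
\begin{equation}
\tr T_\parallel^4=N+80,\quad \tr T_\parallel^2T_i^2=10,\quad \tr(T_\parallel T_i)^2=6,\quad \tr T_iT_jT_lT_m=\delta_{ij}\delta_{lm}+\delta_{im}\delta_{jl}.
\end{equation}
The nonzero fourth derivatives of $O$ are $k(k-2)$ times $(k-1)(k-3)$, $(k-3)\delta_{ij}$ and $t^{ijlm}$. The tensor factor is therefore $k(k-2)C$. With $c=16^4Z_4$ we obtain $\gamma_4$, which completes the derivation of Eq.~(\ref{main}).

\section{Resummation at large degree}
\label{large}

We adapt the semiclassical method for large-charge operators \cite{Badel}.

\subsection{The limit of fixed $k\ep$}

A graph with $L$ loops has at most $L$ lines, so it is at most of order $(ka)^L$. Among connected graphs only the wheels reach this order. The wheel with $j$ spokes has weight $(-2)^j/(2j)$, tensor factor $k^j(3^j+M)$ at large $k$, and residue $16^jZ_j$. Summing over $j$ gives
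\begin{equation}
\gamma=\mathcal F(32ka)+O(a),\qquad \mathcal F(s)=F(3s)+M\,F(s).
\label{dbl}
\end{equation}
The sum over $m$ in Eq.~(\ref{F}) converges for all $s\geq0$. It is $\frac12\operatorname{Tr}\ln(\nabla^4+s/r^4)$ per unit of $\ln r$, with the constant and linear terms in $s$ removed. For large $s$ it is dominated by large momenta, and
\begin{equation}
F(s)\simeq\frac1{128}\int_0^\infty q^5dq\Big[\ln\Big(1+\frac s{q^4}\Big)-\frac s{q^4}\Big]=-\frac{\pi}{768}\,s^{3/2}.
\label{asym}
\end{equation}
For $N=1$, Eq.~(\ref{two}) would make $\Delta_k$ cross $d$ at $k\simeq72/\ep^2$. At that degree the free dimension is $144/\ep^2$, whereas Eq.~(\ref{asym}) gives only $\gamma\simeq-31\,\ep^{-3/2}$. We now show that corrections to Eq.~(\ref{dbl}) matter only when $k\sim\ep^{-3}$.

\subsection{The limit of fixed $k\ep^3$}

Impose Eq.~(\ref{lin}) with a multiplier $\hat\chi$, omitting closed response loops. To leading order in $a$, the moment $\overline{|\chi(0)|^k}$ is a functional integral with action
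\begin{equation}
\int_x\Big[\frac12(\nabla^2\phi)^2+\hat\chi(-\nabla^2+W)\chi\Big]-k\ln|\chi(0)| .
\end{equation}
At large $k$ the fields $\chi$ and $\hat\chi$ are classical. The scale-invariant saddle has both along $\bm e$, with
\begin{equation}
\chi\propto r^{b-2},\qquad 2g\,\hat\chi\chi=s/r^4 .
\end{equation}
The Gaussian integral over $\phi$ gives $\mathcal F(s)$ per unit of $\ln r$. The kinetic term follows from $-\nabla^2r^{b-2}=(4-b^2)r^{b-4}$, with $g=64\pi^3a$ and the area $\pi^3$ of the unit sphere. The source term gives $k(b-2)$. Hence
\begin{equation}
\gamma=\operatorname*{ext}_{b,s}\Big[k(b-2)+\frac{s(4-b^2)}{128a}+\mathcal F(s)\Big],
\label{saddle}
\end{equation}
with stationarity conditions
\begin{equation}
s=64ka/b,\qquad 4-b^2=-128a\,\mathcal F'(s).
\label{stat}
\end{equation}
If $ka^3\to0$, then $b\to2$ and Eq.~(\ref{dbl}) is recovered.

The neglected terms can be counted. At large $s$, the modes of $\phi$ that dominate $\mathcal F$ have momenta $Q/r$ with $Q=s^{1/4}$, and $\mathcal F\sim Q^6$.
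\begin{itemize}
\item The mean potential is of order $aQ^2/r^2$. It changes the propagator of these modes by a relative amount $a$.
\item Each further loop of $\phi$ brings a factor of at most $a\ln Q$.
\item Gaussian fluctuations of $\chi$ and $\hat\chi$ contribute $ka^2Q^2\sim aQ^6$, up to a logarithm.
\end{itemize}
At fixed $ka^3$ we have $Q\sim a^{-1/2}$. The relative error of Eq.~(\ref{saddle}) is then $O(\ep\ln\ep^{-1})$.

In this limit Eq.~(\ref{asym}) applies, and the second condition in Eq.~(\ref{stat}) becomes
\begin{equation}
4-b^2=\frac\pi4\,(M+3\sqrt3)\,a\sqrt s .
\end{equation}
Eliminating $s$ yields
\begin{equation}
k=6\Omega b(4-b^2)^2,\qquad \gamma=k(b-2)+\Omega(4-b^2)^3,\qquad \Omega^{-1}=24\pi^2(M+3\sqrt3)^2a^3 .
\end{equation}
Since $\Lambda_p\simeq k+\gamma$, this is Eq.~(\ref{param}). As $b$ decreases from 2, the degree $k$ increases until it reaches its maximum $k_c$ at $b=2/\sqrt5$. The ratio $\Lambda_p/k$ has its minimum over $b>0$ at the same point, which gives Eq.~(\ref{bound}).

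This saddle is locally stable against modulations of $W^{\parallel\parallel}$. After $s$ is eliminated, the action is $-k\ln\chi(0)+\pi^{-3}\Omega\int|W^{\parallel\parallel}|^3$. Its second variation in the mode $(\nu,m)$ is a positive multiple of
\begin{equation}
1-(4-b^2)\operatorname{Re}\frac1{\nu^2-2ib\nu+m^2-4}.
\end{equation}
This is positive for all modes precisely when $b^2>4/5$. The mode $m=2$, $\nu\to0$ is the first to go soft.

For $k>k_c$ the saddle continues to complex $b=b_1+ib_2$, as it does at large charge in the pure $O(N)$ model in $4<d<6$ \cite{GH}. Requiring $k$ to be real gives
\begin{equation}
5b_1^2=12+5b_2^2-\sqrt{64+80b_2^2+20b_2^4}\;\geq4 ,
\end{equation}
and $b_1$ increases with $|b_2|$. Equation (\ref{saddle}) implies $d\Delta_k/dk=b$. Thus $\operatorname{Re}\Delta_k$ keeps increasing from its value $81.92\,\Omega\gg d$ at $k_c$.

The real part of $\Lambda_p$ has slope $b_1-1$. On the complex branch it is smallest at $b=1\pm i\sqrt3$, $k=576\,\Omega$, where its leading term is exactly zero. It is therefore nonnegative at leading order, but its sign at that one point is not decided. This does not affect the statement about $\Delta_k$.

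\section{Robustness of the results and comparison with the nonperturbative FRG}
\label{robust}

\subsection{What has been checked?}

All calculations were done by hand. We do not have a second, independent computation of the complete four-loop coefficient. The following partial checks hold.

1) At order $\ep^2$, Eq.~(\ref{main}) reduces to Eq.~(\ref{two}), and hence to the results of Refs.~\onlinecite{Feldman,TT16,KRT}.

2) The two bubble graphs of Table \ref{t3} have weighted tensors that add up to $8(N+8)B$. This is what the renormalization of the coupling in the three-loop wheel requires.

3) In Eq.~(\ref{kites}) the poles cancel. Both integrals tend to 1, the value of $16^3Z_3$ found from the harmonic sum.

4) The known four-loop term of $\eta$ \cite{KSF} can be written as $a^4n[-15n-\frac52(N^2+6N+20)+15(5N+22)]$. The graph $j=2$ of Table \ref{t2} contributes $3n^2$. A response self-energy on a joining line has weight $-24n^2$ and $c=\frac34$. The two add up to $-15n^2$, as they must.

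5) The first correction to Eq.~(\ref{dbl}) implied by Eq.~(\ref{saddle}) is $-8as\,\mathcal F'(s)^2\simeq-(N+8)^2k^3a^4$. This is the leading term of the nested graph in Table \ref{t3}.

6) At large $N$, Eq.~(\ref{main}) gives $\Lambda_p=(p-1)(d-4)-2p^2\eta+O(N^{-2})$. The one-loop eigenvalues near $d=4$ \cite{TTB} take the same form, with $\eta=(d-4)/N$.

\subsection{Extrapolation to $d_{DR}$}

The zero of Eq.~(\ref{L2}) drifts with the order. It lies at $d=4.59$, $4.75$ and $4.82$ at two, three and four loops. Such a drift is expected if $\Lambda_2$ has a square-root branch point, which is the generic behavior when two fixed points merge \cite{merge}. In that case $\Lambda_2^2$ has a simple zero, and it is the quantity to expand.

This procedure can be tested near $d=4$, where $\Lambda_2^2=(d-4)^2(N-18)/(N-2)$ at one loop \cite{TTB}. The first-order $1/N$ expansion of $\Lambda_2$ vanishes at $N=8$. The successive $1/N$ truncations of $\Lambda_2^2$ vanish at $N=16$, $17.8$ and $17.98$.

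We therefore write $\Lambda_2^2=4-4\ep+s_2\ep^2+s_3\ep^3+s_4\ep^4$. Table \ref{td} gives the coefficients and the zeros of the successive truncations.

\begin{table}[h]
\caption{Coefficients of $\Lambda_2^2$ and the resulting estimates of $d_{DR}$.}
\label{td}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$N$ & $s_2$ & $s_3$ & $s_4$ & 2 loops & 3 loops & 4 loops & Pad\'e\\ \hline
1 & $-5/27$ & $-8/729$ & 0.0791 & 5.042 & 5.045 & 5.029 & 5.00\\
2 & $-0.1200$ & 0.0080 & 0.0533 & 5.028 & 5.027 & 5.015 & 4.98\\
3 & $-0.0579$ & 0.0317 & 0.0395 & 5.014 & 5.007 & 4.997 & 4.96
\end{tabular}
\end{ruledtabular}
\end{table}

The last column uses a different organization of the series. Define $\Xi$ by $\Lambda_2^2=(d-4)(d-4-\Xi\eta)$. It equals 16 both at large $N$ and near $d=4$, so it should vary slowly. For $N=1$,
\begin{equation}
\Xi=32\,(1-0.5\,\ep+1.142\,\ep^2+\cdots).
\end{equation}
We evaluate the $[1/1]$ Pad\'e approximant of $\Xi$ in $d=5$ and use the three-dimensional values $\eta=0.0363$, $0.0381$ and $0.0378$ \cite{eta3}. This gives $\Lambda_2^2=0.015$, $0.08$ and $0.16$ in $d=5$. We convert these to zeros with the slope of the four-loop polynomial.

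The uncertainties in Eq.~(\ref{est}) cover the spread in each row. They are estimates and not bounds, since the series are presumably asymptotic. A five-loop coefficient of size $0.2$ would move the zero by about $0.04$. We do not quote larger $N$, for which the zero moves to larger $\ep$ and the two methods separate.

The RFIM value agrees with the lower part of the nonperturbative range $5.11\pm0.09$. It lies well above the two-loop estimate $4.2$--$4.6$. It does not decide on which side of the threshold $d=5$ falls. A threshold this close to five would explain why simulations there see so little violation of DR \cite{Fytas}.

\section{Conclusion}

Treating the Feldman operators as moments of the linear response yields (i) their eigenvalues, including the avalanche exponent, through order $\ep^4$ for all $N$; (ii) their behavior at large degree, where the instability suggested by the two-loop formula is absent; and (iii) an extrapolated threshold $d_{DR}\simeq5.0$ that is stable from two to four loops.

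Results (i) and (ii) are controlled expansions about six dimensions, at the usual level of rigor of perturbative field theory. They concern the Feldman family, and they do not address effects that are exponentially small in $1/\ep$. Result (iii) assumes that the SUSY fixed point disappears by a merger. A five-loop calculation of $\Lambda_2$ would test it further.

\end{document}
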